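# The stable limit of multitype Galton–Watson forests from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Berzunza's theorem that the height process of a critical irreducible multitype Galton–Watson forest, with offspring in a stable domain of attraction, converges to the stable height process. Earlier proofs compare the forest with the single-type forest formed by the vertices of one type. We use all the types at once. A telescoping identity and the law of large numbers show that the Łukasiewicz paths of these single-type forests converge to the same Lévy process. Their height processes therefore have the same limit up to constant factors, and we add them up.

## 1. The theorem

There are finitely many types $1,\dots,d$. Vertices reproduce independently, and the ordered list of types of the children of a type-$j$ vertex is a finite random word with law $\zeta_j$. Let $M_{jk}$ be the mean number of type-$k$ children of a type-$j$ vertex.

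We assume that $M$ is finite and irreducible with spectral radius $1$. We exclude the case in which every vertex has exactly one child. The trees are then almost surely finite [2], and by the Perron–Frobenius theorem there are unique positive vectors $a,b$ with
$$aM=a,\qquad Mb=b,\qquad \sum_j a_j=\sum_j a_jb_j=1 .$$
Give weight $b_j$ to each vertex of type $j$. Let $\eta_j$ be the total weight of the children of a type-$j$ vertex, minus $b_j$. This variable is centred, since $Mb=b$.

Fix $\alpha\in(1,2]$. Let $Y$ be the spectrally positive Lévy process with $\mathbb E e^{-\lambda Y_t}=e^{t\lambda^\alpha}$ for $\lambda\ge0$, and put $I_t=\inf_{s\le t}Y_s$. The height process $H$ of $Y$ is the continuous process given by the limit in probability
$$H_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t\mathbf 1\Big\{Y_s<\inf_{[s,t]}Y+\varepsilon\Big\}\,ds ;$$
see [5, Chapter 1]. In particular, $H=\Phi(Y)$ almost surely for a measurable map $\Phi$.

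We write $\Rightarrow$ for convergence in law. Processes take values in the Skorokhod space $\mathbb D=\mathbb D(\mathbb R_+,\mathbb R)$, and tuples of processes in a product of copies of $\mathbb D$. Our hypothesis is the following.

**(DA)** There are a positive sequence $B_n$, regularly varying with index $1/\alpha$, and constants $c_j\ge0$ with $\sum_j a_jc_j=1$, such that for each $j$ the sum of $n$ independent copies of $\eta_j$, divided by $B_n$, converges in law to $c_j^{1/\alpha}Y_1$.

Types with lighter tails have $c_j=0$.

Let $F$ be a forest of independent trees with arbitrary prescribed root types $x_1,x_2,\dots$. List its vertices in depth-first order as $u_0,u_1,\dots$. Let $H^F_k$ be the height of $u_k$, with roots at height $0$. Let $\Upsilon_k$ be the index of the tree containing $u_k$.

**Theorem.** *Under* (DA),
$$\Bigg(\frac{B_n}{n}H^F_{\lfloor nt\rfloor},\ \frac1{B_n}\sum_{r\le\Upsilon_{\lfloor nt\rfloor}}b_{x_r}\Bigg)_{t\ge0}\Rightarrow(H,-I).$$

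Berzunza's hypotheses imply (DA) with $B_n=\bar c\,n^{1/\alpha}$, where $\bar c$ is his constant; we check this in Section 5. The first coordinate is then his main theorem [3, Theorem 1], and the second gives [3, Theorem 2].

## 2. Earlier proofs, and what is new

The single-type theorem is due to Duquesne and Le Gall [5]. Miermont [9] proved the multitype theorem for finite variance, and Berzunza [3] extended it to the stable case. Both fix one type $i$ and apply [5] to the *reduced forest* $F^i$ formed by the vertices of that type. This leaves three tasks.

1. **Find the domain of attraction of the offspring law of $F^i$.** In [3, Lemma 1 and Proposition 1], types are removed one at a time, and implicitly defined Laplace exponents are expanded at each step.
2. **Show that type $i$ has frequency $a_ib_i$ along all long ancestral lines simultaneously.** This is [3, Proposition 3], taken from [9]. It rests on size-biased trees, deviation bounds for a Markov chain, and a priori bounds on the height and the number of trees.
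3. **Show that type $i$ has frequency $a_i$ in depth-first order.** In [3, Propositions 2 and 4], this takes a second induction on types and the same a priori bounds.

The most economical earlier approach that I know is de Raphélis's, in [10] for finite variance and in [11] for a stable version. He replaces the induction by a single reduction to forests with edge lengths and extra leaves. The comparisons of heights and of times, tasks 2 and 3, remain, and the hypothesis on the reduced offspring law must still be verified. The later papers [6] and [1] treat conditioned multitype Galton–Watson trees, under second and exponential moment assumptions respectively.

**The new proof dispenses with tasks 1 and 2.** The height of a vertex is the sum over $i$ of its number of type-$i$ ancestors, and each summand can be read from $F^i$. So it is enough to know how the limits of the $d$ reduced forests are coupled. Since $H=\Phi(Y)$, this coupling is determined by their Łukasiewicz paths, which need only be compared at one fixed time. That comparison follows from identity (1) below and the law of large numbers. The same identity settles task 3 in a few lines.

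There is no induction on types, no size-biased tree, no deviation inequality and no a priori height bound. The only thing we compute about the offspring law of $F^i$ is its mean.

The statement is also somewhat more general than that of [3]. It constrains only the scalar variables $\eta_j$, and it allows slowly varying factors and any ordering of siblings. It also counts trees for any sequence of root types. The method does not give the quantitative estimates used in [3, 9] for size-conditioned trees, and we make no claim about those trees.

Several ingredients are borrowed. The reduced forests are Miermont's, and inequality (8) is a variant of one in [9]. Coding a multitype forest by $d$ independent walks appears in Chaumont and Liu [4]. The stochastic matrix in Section 4.2 is that of Kurtz, Lyons, Pemantle and Peres [8]. Using $H=\Phi(Y)$ to identify a joint limit is a known device; see for example [12].

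## 3. Results used

Like the proofs in [3, 9, 10], ours starts from the single-type theorem. Consider a single-type forest with vertices $v_0,v_1,\dots$ in depth-first order. Its height process $h_m$ is the height of $v_m$. Its Łukasiewicz path is
$$W_m=\sum_{l<m}(\text{number of children of }v_l-1).$$

**Theorem A** (Duquesne and Le Gall [5, Theorem 2.3.2 and Corollary 2.5.1]). *For an infinite sequence of i.i.d. critical single-type Galton–Watson trees, if $W_m/\beta_m\Rightarrow Y_1$ for some positive sequence $\beta_m$, then*
$$\Big(\frac1{\beta_m}W_{\lfloor mt\rfloor},\ \frac{\beta_m}{m}h_{\lfloor mt\rfloor}\Big)_{t\ge0}\Rightarrow(Y,H).$$

We also use two standard facts about $\mathbb D$.

- If a rescaled random walk converges in law at time $1$ to a Lévy process at time $1$, then it converges in $\mathbb D$. This is Skorokhod's theorem [7, Theorem 16.14].
- Composition is continuous at pairs whose time change is continuous and strictly increasing. Addition is continuous at pairs with no common jump. The running infimum is continuous [13].

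No limit theorem for multitype forests is used.

## 4. Proof of the theorem

### 4.1 A telescoping identity

Call $u_0,\dots,u_{k-1}$ the vertices *visited* at time $k$. Define:

- $N_j(k)$, the number of visited vertices of type $j$;
- $R_k$, the set of visited roots;
- $S_k$, the set of unvisited children of visited vertices.

For a function $f$ on the vertices, write $f(A)=\sum_{u\in A}f(u)$ and $\nabla f(u)=f(\{\text{children of }u\})-f(u)$. Then
$$\sum_{l<k}\nabla f(u_l)=f(S_k)-f(R_k),\tag{1}$$
because each visited vertex other than a root occurs on the left once with each sign. We regard a vector $f\in\mathbb R^d$ as a function on the vertices through their types.

We generate $F$ in depth-first order from $d$ independent sequences of i.i.d. words. The $m$-th vertex of type $j$ receives the $m$-th word of the sequence with law $\zeta_j$. Given the words used up to time $k$, the subtrees rooted at the vertices of $S_k$ are independent Galton–Watson trees with the corresponding root types. The same holds at any finite stopping time, by conditioning on its value.

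Taking $f=b$ in (1) gives
$$X_k:=b(S_k)-b(R_k)=\sum_{j=1}^dV^j_{N_j(k)},\tag{2}$$
where $V^1,\dots,V^d$ are independent random walks and the steps of $V^j$ are distributed as $\eta_j$.

For $l\le k$ we have $X_l\ge-b(R_k)$. If $u_r$ is the last root in $R_k$, then $S_r$ is empty, so $X_r=b(u_r)-b(R_k)$. Hence
$$0\le b(R_k)+\min_{l\le k}X_l\le\max_jb_j .\tag{3}$$
Since $b(S_k)=X_k+b(R_k)$ and all weights are positive, there is a constant $C$ such that
$$\#S_k+\#R_k\le C\Big(1+\max_{l\le k}|X_l|\Big).\tag{4}$$

**Lemma 1.** *Almost surely, $N_j(k)/k\to a_j$ for every $j$. Moreover, $X^n:=(X_{\lfloor nt\rfloor}/B_n)_{t\ge0}\Rightarrow Y$.*

*Proof.* Let $f\in\mathbb R^d$. Grouping the terms by type, the strong law of large numbers gives
$$\sum_{l<k}\nabla f(u_l)=\sum_jN_j(k)\,(Mf-f)_j+o(k)\quad\text{a.s.}$$
For $f=b$ this says that $X_k=o(k)$. By (4) and (1), the left side is then $o(k)$ for every $f$. Letting $f$ run through a basis, we see that every limit point $p$ of the probability vectors $(N_j(k)/k)_j$ satisfies $pM=p$. Thus $p=a$.

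By monotonicity, $N_j(\lfloor nt\rfloor)/n\to a_jt$ locally uniformly in $t$. By (DA) and Skorokhod's theorem, the processes $(V^j_{\lfloor nt\rfloor}/B_n)_{t\ge0}$ converge jointly to $c_j^{1/\alpha}L^j$, where the $L^j$ are independent copies of $Y$. Independent Lévy processes almost surely have no common jump, so (2) gives
$$X^n\Rightarrow\Big(\sum_jc_j^{1/\alpha}L^j_{a_jt}\Big)_{t\ge0}.$$
The limit is a Lévy process with Laplace exponent $\sum_ja_jc_j\lambda^\alpha=\lambda^\alpha$. ∎

### 4.2 Every reduced forest follows the path $X$

Fix a type $i$. The reduced forest $F^i$ consists of the type-$i$ vertices of $F$, in the same order. The parent of a vertex in $F^i$ is its nearest strict ancestor of type $i$, if it has one.

Cut $F$ at its type-$i$ vertices. By the branching property, the pieces growing from these vertices are i.i.d., so $F^i$ is a sequence of i.i.d. single-type Galton–Watson trees. The sequence is infinite, because the trees are finite and $N_i(k)\to\infty$. Let $W^i$ and $h^i$ be its Łukasiewicz path and height process.

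For $u\in F$, let $Z(u)$ count the first type-$i$ vertices on the lines of descent from $u$. That is, $Z(u)=1$ if $u$ has type $i$, and otherwise $Z(u)$ is the sum of $Z$ over the children of $u$. For the root $u$ of a Galton–Watson tree with root type $j$,
$$\mathbb EZ(u)=\sum M_{j_0j_1}\cdots M_{j_{r-1}j_r}=\frac{b_j}{b_i}\sum P_{j_0j_1}\cdots P_{j_{r-1}j_r}=\frac{b_j}{b_i}.\tag{5}$$
Here $P_{jk}=M_{jk}b_k/b_j$, and the sums run over all sequences $j=j_0,\dots,j_r=i$, $r\ge0$, in which only the last term equals $i$. The last equality holds because $P$ is a finite irreducible stochastic matrix, so its Markov chain hits $i$ almost surely. In particular, the mean offspring number in $F^i$ is $\sum_jM_{ij}b_j/b_i=1$.

If $u$ has type $i$, then $\nabla Z(u)$ is its number of children in $F^i$, minus $1$. Otherwise $\nabla Z(u)=0$. Applying (1) to the function $g=b_iZ-b$ therefore gives the exact formula
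$$b_iW^i_{N_i(k)}-X_k=g(S_k)-g(R_k).\tag{6}$$
The value $g(u)$ depends only on the subtree rooted at $u$. By (5), it is centred whatever the type of $u$.

**Lemma 2.** *For each fixed $t>0$, $\big(b_iW^i_{\lfloor a_int\rfloor}-X_{\lfloor nt\rfloor}\big)/B_n\to0$ in probability.*

*Proof.* Let $\tau=\tau_n$ be the first $k$ with $N_i(k)=\lfloor a_int\rfloor$. By Lemma 1 it is a finite stopping time, and $\tau/n\to t$ almost surely. Since $X^n\Rightarrow Y$ and $Y$ is almost surely continuous at $t$, we have $(X_\tau-X_{\lfloor nt\rfloor})/B_n\to0$ in probability. Lemma 1 and (4) also show that $(\#S_\tau+\#R_\tau)/B_n$ is tight. By (6), it remains to show that $g(S_\tau)/B_n$ and $g(R_\tau)/B_n$ tend to $0$ in probability.

Let $w_1,w_2,\dots$ be the roots of finitely or infinitely many independent Galton–Watson trees with prescribed root types. Grouping by type shows that $\max_{r\le m}|g(w_1)+\dots+g(w_r)|$ is stochastically dominated by
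$$\Gamma(m)=\sum_{j=1}^d\max_{r\le m}|G^j_r| .$$
Here the $G^j$ are independent random walks, and the steps of $G^j$ have the law of $g$ at a root of type $j$. The law of $\Gamma$ does not depend on the prescribed types. The steps are centred, so $\Gamma(m)=o(m)$ almost surely by the strong law.

Apply this bound to the roots of $F$, of which $R_\tau$ is an initial segment. Apply it also to $S_\tau$, conditionally on the words used up to time $\tau$. For all $\varepsilon,K>0$ we get
$$\mathbb P\big(|g(S_\tau)|+|g(R_\tau)|>2\varepsilon B_n\big)\le\mathbb P\big(\#S_\tau+\#R_\tau>KB_n\big)+2\,\mathbb P\big(\Gamma(KB_n)>\varepsilon B_n\big).$$
Let $n\to\infty$, and then $K\to\infty$. ∎

### 4.3 The reduced height processes have the same limit

Put
$$Y^{n,i}_t=\frac{b_i}{B_n}W^i_{\lfloor a_int\rfloor},\qquad H^{n,i}_t=\frac{B_n}{a_ib_i\,n}\,h^i_{\lfloor a_int\rfloor}.$$
Lemmas 1 and 2 at $t=1/a_i$ give $b_iW^i_n/B_n\Rightarrow Y_{1/a_i}$, which has the law of $a_i^{-1/\alpha}Y_1$. So Theorem A applies to $F^i$ with $\beta_m=a_i^{-1/\alpha}B_m/b_i$. Along $m=\lfloor a_in\rfloor$ we have $m\sim a_in$ and $\beta_m\sim B_n/b_i$. Hence, for each $i$ separately,
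$$(Y^{n,i},H^{n,i})\Rightarrow(Y,\Phi(Y)).$$

The tuple $\big(X^n,(Y^{n,i},H^{n,i})_{i\le d}\big)$ is tight, because each coordinate is. Let $\big(Y,(Y^i,H^i)_{i\le d}\big)$ be a subsequential limit in law. The processes $Y$ and $Y^i$ are almost surely continuous at each fixed $t$, so Lemma 2 gives $Y^i_t=Y_t$ almost surely. By right-continuity, $Y^i=Y$. Since $(Y^i,H^i)$ has the law of $(Y,\Phi(Y))$, it follows that $H^i=\Phi(Y^i)=\Phi(Y)$ for every $i$. This identifies the limit:
$$(X^n,H^{n,1},\dots,H^{n,d})\Rightarrow(Y,H,\dots,H).\tag{7}$$

### 4.4 Adding the heights

Let $A_i(k)$ be the number of strict ancestors of $u_k$ of type $i$, so that $H^F_k=\sum_iA_i(k)$. With the convention $h^i_{-1}=0$, we claim that
$$h^i_{N_i(k)}\le A_i(k)\le h^i_{N_i(k)-1}+1 .\tag{8}$$
This is clear if $N_i(k)=0$. Otherwise, let $v$ be the last type-$i$ vertex strictly before $u_k$, and let $v'$ be the next type-$i$ vertex after $v$. Their heights in $F^i$ are $h^i_{N_i(k)-1}$ and $h^i_{N_i(k)}$. Any type-$i$ strict ancestor $w$ of $u_k$ or of $v'$ satisfies
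$$w\preceq v\prec u_k\preceq v'$$
in depth-first order. The subtree of $w$ is an interval for this order. So if $w$ is a strict ancestor of $v'$, it is a strict ancestor of $u_k$. If $w$ is a strict ancestor of $u_k$, it is $v$ or a strict ancestor of $v$. This proves (8).

Take $k=\lfloor nt\rfloor$ in (8) and multiply by $B_n/n$, which tends to $0$. We have $N_i(\lfloor nt\rfloor)/(a_in)\to t$ locally uniformly, and $H$ is continuous. By (7), both bounds therefore differ from $a_ib_iH^{n,i}_t$ by a quantity that tends to $0$ in probability, locally uniformly in $t$. Summing over $i$ gives
$$\Big(\frac{B_n}{n}H^F_{\lfloor nt\rfloor}\Big)_{t\ge0}\Rightarrow\sum_ia_ib_i\,H=H,$$
jointly with $X^n\Rightarrow Y$.

Finally, $\sum_{r\le\Upsilon_k}b_{x_r}=b(R_{k+1})$. By (3), this differs from $-\min_{l\le k}X_l$ by at most $2\max_jb_j$. Continuity of the running infimum gives the second coordinate of the theorem, jointly with the first. ∎

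## 5. Berzunza's formulation

The model of [3] is the case in which siblings are ordered uniformly at random. Let $\xi_j\in\mathbb Z_+^d$ count the children of a type-$j$ vertex by type. Hypotheses $(\mathbf H_2.1)$ and $(\mathbf H_2.2)$ of [3] say that, as $s\to0$ in $\mathbb R_+^d$,
$$\log\mathbb Ee^{-\langle s,\xi_j\rangle}=-(Ms)_j+\Theta^{(j)}(s)+o(|s|^{\alpha_j}).\tag{9}$$
Here $\alpha_j\in(1,2]$, and $\Theta^{(j)}\ge0$ is homogeneous of degree $\alpha_j$. It vanishes identically under $(\mathbf H_2.2)$. (The arXiv text of [3] prints the opposite sign in front of $\Theta^{(j)}$ and in the Laplace exponent of $Y$. Jensen's inequality forces the signs used here.)

Put $\alpha=\min_j\alpha_j$ and $\theta_j=\Theta^{(j)}(b)\mathbf 1_{\{\alpha_j=\alpha\}}$. Berzunza's positive constant is $\bar c=(\sum_ja_j\theta_j)^{1/\alpha}$. Taking $s=\lambda b$ in (9) gives
$$\log\mathbb Ee^{-\lambda\eta_j}=\theta_j\lambda^\alpha+o(\lambda^\alpha)\qquad(\lambda\downarrow0).$$
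With $B_n=\bar c\,n^{1/\alpha}$ and $c_j=\theta_j/\bar c^{\,\alpha}$, we get $\sum_ja_jc_j=1$ and
$$\mathbb Ee^{-\lambda V^j_n/B_n}\to e^{c_j\lambda^\alpha}=\mathbb Ee^{-\lambda c_j^{1/\alpha}Y_1}\qquad(\lambda\ge0).$$
This implies (DA). Indeed, after tilting by $e^{-x}$ the moment generating functions converge near $0$, so the tilted laws converge weakly. The original laws then converge vaguely to a probability law, and hence weakly.

The theorem now gives, for every sequence of root types,
$$\Big(n^{-(1-1/\alpha)}H^F_{\lfloor nt\rfloor}\Big)_{t\ge0}\Rightarrow\frac1{\bar c}\,H,$$
which is Theorem 1 of [3]. When all roots have type $i$, it also gives, jointly,
$$\Big(n^{-1/\alpha}\,\Upsilon_{\lfloor nt\rfloor}\Big)_{t\ge0}\Rightarrow-\frac{\bar c}{b_i}\,I .$$
This is Theorem 2 of [3]. (The exponent $1-1/\alpha$ printed there should be $1/\alpha$, as the case $d=1$ already shows.)
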